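# On minimax estimation of trend functions over convex classes under arbitrary Gaussian dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a logarithmic factor, the minimax mean integrated squared error for estimating a trend function in an arbitrary convex class, when the residuals are Gaussian with an arbitrary nonsingular covariance matrix. The answer is given by a sequence of moduli of continuity. The $k$th modulus is the largest separation of $2^k$ trend functions that lie within noise distance $\sqrt k$ of each other. The root minimax risk is bounded below by the largest modulus and above by the sum of the dyadic moduli, up to numerical constants. The result holds for every Gaussian linear inverse problem. It contains, up to constants, both the entropy theory for independent residuals and the modulus theory for linear functionals. For symmetric classes the logarithmic factor is sharp, any norm may serve as the loss, and the bound is attained by a convex program. Under long-range dependence, the bounds give the exact order of the risk for smooth, discontinuous and shape-restricted trends.

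**Keywords:** convex class; inverse problem; long-range dependence; metric entropy; minimax risk; trend estimation

## 1. Introduction

Let a time series be generated by

$$
Y_i=g(t_i)+\xi_i,\qquad t_i=i/n,\quad i=1,\dots,n, \tag{1}
$$

where the vector $\xi$ of residuals is centered Gaussian with covariance matrix $\Sigma$. The case that motivates this paper is a stationary process with long memory, whose autocovariances satisfy

$$
\gamma(k)\sim C_\gamma|k|^{-\alpha},\qquad 0<\alpha<1. \tag{2}
$$

The basic question is how small the mean integrated squared error (MISE) can be made when $g$ is known to belong to a class $\mathcal G$.

Answers are available for particular classes and covariances. Hall and Hart [18] treated differentiable trends. Besov classes were studied by Wang [31], Johnstone and Silverman [20] and Kulik and Raimondo [24]. Li and Xiao [26] expanded the MISE of wavelet estimators for piecewise smooth trends, and Beran and Shumeyko [2] optimized it over the resolution parameters. For recent work on model selection, see Caron Parte *et al.* [7]. The lower and upper bounds in this literature match because a single basis, or a single family of local smoothers, suits both the class and the noise.

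For independent residuals no such coincidence is needed. The minimax risk over any convex class is then determined by its local metric entropy (Le Cam [25], Birgé [3], Yang and Barron [33], Neykov [28]). Yang [32] obtained an entropy theory for long memory under a *random* design. For the time series model (1), the entropy of $\mathcal G$ cannot be the answer, since isometric classes can have different rates (Example 2). The reason is that the loss is no longer comparable to the Kullback–Leibler distance. The same obstacle arises in linear inverse problems.

Without this comparability, matching bounds are known in two main situations. If only one linear functional is estimated, the risk over any convex class is governed by a two-point modulus of continuity (Donoho and Liu [11], Donoho [10]). If the whole function is estimated, special geometry has been required, such as ellipsoids, quadratically convex sets or ellitopes (Pinsker [29], Donoho *et al.* [12], Juditsky and Nemirovski [21, 22]). The entropy bounds of Klemelä and Mammen [23] match under further assumptions linking the operator to the class. The general bounds for convex models in Chen *et al.* [8] can differ polynomially. To our knowledge, no characterization of the risk, even up to logarithms, has been available for a general convex class.

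This paper gives such a characterization. First, we show that for every convex class and every nonsingular $\Sigma$, the minimax MISE agrees with a packing lower bound up to a factor $\log^2 n$. Second, for symmetric classes we reduce the factor to $\log n$ and obtain an estimator that also works for sub-Gaussian residuals. Third, we show that under long memory no factor is lost for the usual classes, whereas for some symmetric classes the factor $\log n$ is really present.

Section 2 fixes the notation and Section 3 states the results. Section 4 contains examples and Section 5 some open questions. All theorems are proved in the Appendix.

## 2. Basic definitions

It costs nothing to work in a setting slightly more general than (1). Let $\mathbb V$ be a real vector space, $K:\mathbb V\to\mathbb R^n$ a linear map and $\|\cdot\|$ a seminorm on $\mathbb V$. We observe

$$
Y=Kg+\xi,\qquad g\in\mathcal G\subset\mathbb V,\qquad \xi\sim N(0,\Sigma), \tag{3}
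$$

where $\Sigma$ is known and nonsingular. Estimators take values in the Banach space $\mathbb B$ generated by $\|\cdot\|$, which is assumed to be separable. The seminorm is called *Hilbertian* if $\mathbb B$ is a Hilbert space. The minimax risk is

$$
R=\inf_{\hat g}\sup_{g\in\mathcal G}E_g\|\hat g-g\|^2 .
$$

For model (1), take $Kg=(g(t_1),\dots,g(t_n))^T$. With the norm of $L^2[0,1]$, $R$ is the minimax MISE. We also use the discrete version $\|g\|_n^2=n^{-1}\sum_i g(t_i)^2$. Under (2), $\Sigma$ is automatically nonsingular ([5], Proposition 5.1.1).

Write $|\cdot|$ for the Euclidean norm, and define the *noise distance* through

$$
|g|_\Sigma=|\Sigma^{-1/2}Kg| .
$$

The Kullback–Leibler divergence between $P_g$ and $P_{g'}$ is $\frac12|g-g'|_\Sigma^2$. For $k=1,2,\dots$, the *$k$th modulus* of $\mathcal G$ is

$$
\varepsilon_k=\sup\Big\{\min_{a\ne b}\|g_a-g_b\|:\ g_1,\dots,g_{2^k}\in\mathcal G,\ \ \max_{a,b}|g_a-g_b|_\Sigma\le\sqrt k\Big\}. \tag{4}
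$$

Put $\varepsilon_*=\sup_k\varepsilon_k$. The first modulus $\varepsilon_1$ is the classical two-point modulus of continuity. If $\mathcal G$ is convex, shrinking the segment from $g$ to $g'$ gives

$$
\|g-g'\|\le\varepsilon_1\max(1,|g-g'|_\Sigma),\qquad g,g'\in\mathcal G. \tag{5}
$$

Let $N$ be the minimax risk over $\mathcal G$ for estimating $\Sigma^{-1/2}Kg$ in squared Euclidean loss. The estimator $\Sigma^{-1/2}Y$ shows that $N\le n$.

Compactness refers to the seminorm $\|g\|+|Kg|$, with elements at distance zero identified. A class is *symmetric* if $\mathcal G=-\mathcal G$. A random vector $\zeta$ is *$\Sigma$-sub-Gaussian* if

$$
E\exp(u^T\zeta)\le\exp(u^T\Sigma u/2)\qquad\text{for all }u\in\mathbb R^n .
$$

We write $R_{\rm sub}$ for the minimax risk when the supremum is also taken over all $\Sigma$-sub-Gaussian laws of $\xi$. Finally, $H(U)$ is the Shannon entropy of a discrete random variable $U$, and $\log$ is the natural logarithm.

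## 3. Main results

The first theorem makes no assumption on the dependence structure, and none on the class apart from convexity.

**Theorem 1.** *Let $\mathcal G$ be convex, let $\|\cdot\|$ be Hilbertian and put $J=\lceil\log_2n\rceil$. Then*

$$
\frac1{100}\,\varepsilon_*^2\ \le\ R\ \le\ 150\Big(\sum_{j=0}^J\varepsilon_{2^j}\Big)^2. \tag{6}
$$

*The upper bound remains valid for every integer $J\ge0$ with $2^J\ge N$.*

The two sides of (6) have the same order whenever the dyadic moduli decay geometrically on both sides of their maximum. In general, the gap is at most logarithmic.

**Corollary 1.** *Under the assumptions of Theorem 1, there is a numerical constant $C$ such that*

$$
\varepsilon_*^2/100\le R\le C\,\varepsilon_*^2\log^2(2D)
$$

*for each of the following choices of $D$:*

*(i) $D=n$;*

*(ii) $D=\dim\mathbb B$, if this is finite and positive;*

*(iii) $D$ is the condition number of $\Sigma$, if $\|g\|^2=n^{-1}|Kg|^2$.*

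For symmetric classes more can be said. Define

$$
S=\sup\big\{E\|\eta\|^2:\ \eta\text{ is a random element of }\mathcal G,\ K\eta\text{ is }\Sigma\text{-sub-Gaussian}\big\}.
$$

**Theorem 2.** *Let $\mathcal G$ be compact, convex and symmetric, let $\|\cdot\|$ be any seminorm and put $J=\lceil\log_2n\rceil$.*

*(i) We have $S/4\le R_{\rm sub}\le4S$. More precisely, for every $\delta>0$ there are finitely many vectors $u_i\in\mathbb R^n$ and weights $w_i>0$ such that*

$$
\hat g\in\mathop{\rm argmin}_{g\in\mathcal G}\ \sum_i w_i\cosh\big(u_i^T(Y-Kg)\big) \tag{7}
$$

*has risk at most $4S+\delta$, for all $g\in\mathcal G$ and all $\Sigma$-sub-Gaussian residuals.*

*(ii) We have $\varepsilon_*^2/100\le R\le R_{\rm sub}$ and $S\le486\big(\sum_{j=0}^J\varepsilon_{2^j}\big)^2$. If $\|\cdot\|$ is Hilbertian, then*

$$
S\le102\sum_{j=0}^J\varepsilon_{2^j}^2,
$$

*and therefore $R_{\rm sub}\le408(J+1)\varepsilon_*^2$.*

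The last theorem specializes to long memory. We assume that $\xi$ is stationary with a spectral density $f$ satisfying

$$
c_1|\lambda|^{\alpha-1}\le f(\lambda)\le c_2|\lambda|^{\alpha-1},\qquad0<|\lambda|\le\pi, \tag{8}
$$

for some $\alpha\in(0,1)$ and $c_1,c_2>0$. This covers fractional Gaussian noise and invertible FARIMA processes with long memory.

**Theorem 3.** *Consider model (1) under (8), with the loss $\|\cdot\|_n$. The following hold as $n\to\infty$.*

*(i) Let $r\in\mathbb N$ and let $\mathcal G$ be convex. Suppose that, for all $n$ and $k$, $\mathcal G$ can be covered by $2^{k-1}$ balls of radius $Ak^{-r}$. Suppose also that $\mathcal G$ contains a translate of a ball of $C^r[0,1]$. Then $R$ and both bounds in (6) are of exact order $n^{-2r\alpha/(2r+\alpha)}$.*

*(ii) There are linear spaces $\mathcal G_n$ of step functions for which*

$$
\varepsilon_*^2\asymp n^{-\alpha},\qquad R\asymp n^{-\alpha}\log n .
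$$

**Remark 1.** The lower bound in (6) is a standard packing bound of Fano type. The new statement is the upper bound. It says that for convex classes, no other lower bound technique can gain more than a factor $\log^2n$ over Fano's method. This applies in particular to Assouad's lemma and to tests between mixtures. Convexity cannot be dropped (Example 4).

**Remark 2.** For $\dim\mathbb B=1$, Corollary 1(ii) gives, up to constants, the theorem of Donoho [10] on linear functionals. For $\Sigma=\sigma^2I$, Corollary 1(iii) gives the risk up to constants for every convex class, as in Neykov [28]. Since $K$ and the Hilbertian seminorm are arbitrary, Theorem 1 also covers derivatives of $g$, irregular designs, nuisance components and linear inverse problems.

**Remark 3.** By Lemma 1 below, the bound $R\le408(J+1)\varepsilon_*^2$ extends to symmetric convex classes that are not compact. Theorem 3(ii) shows that its logarithm cannot be improved, for any $\alpha\in(0,1)$.

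**Remark 4.** Theorem 2 applies to non-Gaussian linear long-memory processes with sub-Gaussian innovations. It shows that, for symmetric classes and the MISE, Gaussian residuals are least favorable among all $\Sigma$-sub-Gaussian residuals up to a factor $\log n$. The estimator (7) is a smooth version of the multiresolution and polyhedral estimators of Nemirovski [27] and Juditsky and Nemirovski [22]. Here the vectors $u_i$ take the place of a wavelet basis, and they depend on $\mathcal G$ and $\Sigma$.

**Remark 5.** The upper bounds come from a chaining argument in which a description of $g$ is repeatedly shortened by half. Before each step, the description is replaced by the corresponding conditional mean. By convexity this mean lies in $\mathcal G$, so that (4) can be applied to it.

Several tools are borrowed. The relation between mutual information and estimation error is due to Duncan [14] and Guo *et al.* [17]. The gradual revelation of the data is that of stochastic localization (El Alaoui and Montanari [15]). Entropy bounds for conditional means are familiar from information-theoretic chaining (Asadi *et al.* [1]). A duality between sub-Gaussian laws and convex functions, similar to the one in Theorem 2(i), appears in Dadush *et al.* [9].

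## 4. Examples

**Example 1 (jumps and shape restrictions).** Assume (8). Theorem 3(i) applies with $r=1$ to the monotone functions from $[0,1]$ to $[0,1]$, and to the functions whose supremum norm and total variation are at most one. It applies with $r=2$ to the convex functions from $[0,1]$ to $[0,1]$.

The required entropy bounds in $L^2$ are in [4] and [13]. They pass to $\|\cdot\|_n$ by constant interpolation in the first two cases and by linear interpolation in the third. The minimax rates are thus $n^{-2\alpha/(2+\alpha)}$ and $n^{-4\alpha/(4+\alpha)}$, respectively.

**Example 2 (entropy alone is not enough).** Let $\mathcal G$ consist of the 1-Lipschitz functions bounded by one, and let $\mathcal G'=\{g(t)\cos(\pi nt):g\in\mathcal G\}$. These classes are isometric for $\|\cdot\|_n$. Under (8), the rate for $\mathcal G$ is $n^{-2\alpha/(2+\alpha)}$.

For $\mathcal G'$, average $(-1)^iY_i$ over blocks of length $L$. Since $f$ is integrable and bounded near $\pi$, the variance is $O(1/L)$. The squared bias is $O(L^2/n^2)$. This gives the strictly faster rate $n^{-2/3}$.

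**Example 3 (symmetrization can lose a power of $n$).** Theorem 1 does not follow from Theorem 2 by passing to $(\mathcal G-\mathcal G)/2$. To see this, let $(x,M)\in\mathbb R^d\times\mathbb R^{d\times d}$ be observed in standard white noise, so that $n=d+d^2$. Put $\|(x,M)\|=|x|$ and consider the convex class

$$
\mathcal G=\{(x,M):\ M=M^T,\ M\succeq xx^T,\ \operatorname{tr}M\le d\}.
$$

The set $(\mathcal G-\mathcal G)/2$ contains $[-1,1]^d\times\{0\}$, so its minimax risk is at least $cd$.

On $\mathcal G$ itself, let $\hat M$ be the symmetrized observation of $M$. Then $E\|\hat M-M\|_{\rm op}\le2\sqrt d$. Let $\Pi$ project on the $\lceil\sqrt d\rceil$ leading eigenvectors of $\hat M$. By Weyl's inequality,

$$
|(I-\Pi)x|^2\le\sqrt d+2\|\hat M-M\|_{\rm op}.
$$

Applying $\Pi$ to the observation of $x$ therefore gives risk at most $7\sqrt d$.

**Example 4 (convexity is needed).** Let $K(s,x)=x$, $\|(s,x)\|=|s|$, $\Sigma=I$ and

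$$
\mathcal G=\{(|x|^2,x):\ x\in\mathbb R^n,\ |x|^2\le\sqrt n\}.
$$

Then $\varepsilon_k\le2n^{1/4}\sqrt k/(2^k-1)$, so $\varepsilon_*^2\le4\sqrt n$. Now compare $x=0$ with independent random signs $x_i=\pm n^{-1/4}$, as in [19]. The likelihood ratio has second moment $\cosh^n(n^{-1/2})\le e^{1/2}$. Hence $R\ge cn$.

## 5. Concluding remarks

For every convex class of trends and every nonsingular Gaussian dependence structure, the minimax MISE is described by the moduli (4) up to a logarithmic factor. Computing the optimal rate thereby becomes a packing problem for two distances, one from the loss and one from the noise.

Three questions remain open. For non-symmetric classes, we do not know whether the worst possible gap is $\log n$, $\log^2n$ or in between. The estimators are obtained from minimax theorems, and we do not claim that they can be constructed in polynomial time. Finally, they use $\Sigma$ or, in Theorem 2, an upper bound for it. Adaptation to an unknown covariance for general classes is not treated here.

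## Appendix: Proofs

**Proof of Theorem 1.** We begin with the lower bound, which holds for any seminorm. Let $g_1,\dots,g_M$, $M=2^k$, be as in (4), with separation $\varepsilon>0$. The points $h_a=(g_a+g_1)/2$ belong to $\mathcal G$, are $\varepsilon/2$-separated, and satisfy $|h_a-h_1|_\Sigma^2\le k/4$.

For any estimator, the events $A_a=\{\|\hat g-h_a\|<\varepsilon/4\}$ are disjoint. Under $P_{h_1}$, the likelihood ratio $dP_{h_a}/dP_{h_1}$ has second moment $\exp(|h_a-h_1|_\Sigma^2)$. Two applications of the Cauchy–Schwarz inequality give

$$
\frac1M\sum_aP_{h_a}(A_a)\le\frac{e^{k/8}}M\sum_aP_{h_1}(A_a)^{1/2}\le\Big(\frac{e^{1/8}}{\sqrt2}\Big)^k\le0.81 .
$$

The maximal risk is therefore at least $0.19\,\varepsilon^2/16\ge\varepsilon^2/100$.

For the upper bound we may assume that all moduli are finite. We need three lemmas.

**Lemma 1.** *If $\|\cdot\|$ is Hilbertian, then $R$ is the supremum of the Bayes risks of finitely supported priors on $\mathcal G$.*

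*Proof.* Denote this supremum by $\rho$. Clearly $\rho\le R$, so assume $\rho<\infty$. Fix $\delta>0$ and $g_0\in\mathcal G$. For a finite set $F\subset\mathcal G$ containing $g_0$, let $\mathcal E_F$ be the set of estimators whose risk is at most $\rho+\delta$ on $F$.

The vectors in $\mathbb R^F$ that dominate the risk vector of some estimator form a convex set. If $\mathcal E_F$ were empty, a separating hyperplane would give a prior on $F$ with Bayes risk at least $\rho+\delta$. Thus $\mathcal E_F$ is nonempty.

It is also a bounded convex subset of the Hilbert space $L^2(P_{g_0};\mathbb B)$. It is closed by Fatou's lemma, because the laws $P_g$ are mutually absolutely continuous. The sets $\mathcal E_F$ are therefore weakly compact and have the finite intersection property. An estimator in their intersection has risk at most $\rho+\delta$ on all of $\mathcal G$. ∎

The next lemma holds for any seminorm.

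**Lemma 2.** *Let $Q\subset\mathcal G$ be compact and convex. Let $V,W$ be random elements of $Q$ with*

$$
E|V-W|_\Sigma^2\le b^2k,\qquad b\ge1,\quad k\in\mathbb N .
$$

*Then there are a discrete variable $U$, which is a function of $(V,W)$, and a function $\hat V$ of $(U,W)$, such that*

$$
H(U)\le(k+2)\log2,\qquad E\|V-\hat V\|^2\le16\,b^2\varepsilon_k^2 .
$$

*Proof.* For $w\in Q$, put $Q_w=\{g\in Q:|g-w|_\Sigma\le\sqrt k/2\}$. By (4), any subset of $Q_w$ whose pairwise $\|\cdot\|$-distances exceed $\varepsilon_k$ has fewer than $2^k$ elements. Hence $Q_w$ has an $\varepsilon_k$-net with fewer than $2^k$ points.

This net can be chosen measurably in $w$. Indeed, take a dense sequence in $Q$, contract each term toward $w$ until it lies in $Q_w$, and select separated points greedily from the resulting dense sequence in $Q_w$.

Let $\ell$ be the smallest positive integer with $|V-W|_\Sigma\le\ell b\sqrt k$. Since $\ell\le1+|V-W|_\Sigma/(b\sqrt k)$, we have $E\ell^2\le4$. Comparison with the distribution $(2^{-l})_{l\ge1}$ gives $H(\ell)\le E\ell\,\log2\le2\log2$.

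By convexity,

$$
V'=W+\frac{V-W}{2b\ell}\in Q_W .
$$

Let $c$ be the first point of the net for $Q_W$ within distance $\varepsilon_k$ of $V'$, and let $a$ be its index. Put $U=(\ell,a)$ and $\hat V=W+2b\ell(c-W)$. Then $H(U)\le(k+2)\log2$ and $\|V-\hat V\|\le2b\ell\varepsilon_k$. ∎

Now let $\theta$ be a random element of $\mathcal G$ with finite support, and let $Q$ be the convex hull of this support. Put $\zeta=\Sigma^{-1/2}K\theta$. With a standard Brownian motion $B$ in $\mathbb R^n$, independent of $\theta$, define

$$
X_t=t\zeta+B_t,\qquad\mathcal F_t=\sigma(X_s:s\le t).
$$

The posterior given $\mathcal F_1$ depends only on $X_1$, which is distributed as the whitened data $\Sigma^{-1/2}Y$. The Bayes risk in model (3) is thus $E\|\theta-E(\theta\mid\mathcal F_1)\|^2$.

**Lemma 3.** *Let $U$ be discrete and measurable with respect to $\sigma(\theta)\vee\mathcal F_t$, and let $\tau>0$. There is a nonrandom $s\in[t,t+\tau]$ such that*

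$$
E\big|E(\theta\mid U,\mathcal F_s)-E(\theta\mid\mathcal F_s)\big|_\Sigma^2\le2H(U)/\tau .
$$

*Proof.* We use the following identity [14, 17]. If a bounded random vector $\zeta$ is observed through $u\zeta+B_u$, $0\le u\le\tau$, then its mutual information with this path equals $\frac12\int_0^\tau m(u)\,du$. Here $m(u)$ is the minimal mean squared error for estimating $\zeta$ from the path up to time $u$.

Let $X'=(X_{t+u}-X_t)_{0\le u\le\tau}$. The Brownian increments after time $t$ are independent of $(\theta,U,\mathcal F_t)$. We may therefore apply the identity conditionally on $\mathcal F_t$, and conditionally on $(U,\mathcal F_t)$. Subtracting and using the orthogonality of conditional expectations, we obtain

$$
\frac12\int_t^{t+\tau}E\big|E(\zeta\mid U,\mathcal F_s)-E(\zeta\mid\mathcal F_s)\big|^2ds
=I(\zeta;X'\mid\mathcal F_t)-I(\zeta;X'\mid U,\mathcal F_t).
$$

Given $(\zeta,\mathcal F_t)$, the variables $U$ and $X'$ are independent. By the chain rule, the right-hand side equals $I(U;X'\mid\mathcal F_t)$, which is at most $H(U)$. For some $s$, the integrand does not exceed its average. ∎

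We return to the upper bound in Theorem 1. Fix $J\ge0$ with $2^J\ge N$, and positive numbers $\tau_{-1},\tau_0,\dots,\tau_J$ with sum one. For $j=J,J-1,\dots,0$, we construct the following objects:

- a nonrandom time $s_j\le\tau_j+\dots+\tau_J$;
- a discrete variable $U_j$, measurable with respect to $\sigma(\theta)\vee\mathcal F_{s_j}$, with $H(U_j)\le(2^j+2)\log2$;
- a variable $\hat\theta_j$, measurable with respect to $\sigma(U_j)\vee\mathcal F_{s_j}$, with

$$
E\|\theta-\hat\theta_j\|^2\le96\sum_{i=j}^J\frac{\varepsilon_{2^i}^2}{\tau_i}. \tag{9}
$$

*First step.* Put $s_J=\tau_J=\tau$ and $W=E(\theta\mid\mathcal F_\tau)$. Fix $g_0\in\mathcal G$. After a known shift, $X_\tau/\sqrt\tau$ is a whitened observation from model (3) with parameter

$$
\sqrt\tau\,\theta+(1-\sqrt\tau)g_0\in\mathcal G .
$$

The definition of $N$ therefore gives $E|\theta-W|_\Sigma^2\le N/\tau\le2^J/\tau$. Lemma 2, with $V=\theta$, $k=2^J$ and $b^2=1/\tau$, yields $U_J$ and $\hat\theta_J$.

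*Induction step.* Suppose that stage $j\ge1$ has been constructed. Apply Lemma 3 to $U_j$, with $t=s_j$ and $\tau=\tau_{j-1}$. Call the resulting time $s_{j-1}$, and put

$$
V=E(\theta\mid U_j,\mathcal F_{s_{j-1}}),\qquad W=E(\theta\mid\mathcal F_{s_{j-1}}).
$$

Both $V$ and $W$ lie in $Q$, and

$$
E|V-W|_\Sigma^2\le\frac{2(2^j+2)\log2}{\tau_{j-1}}\le\frac6{\tau_{j-1}}\,2^{j-1}.
$$

Apply Lemma 2 with $k=2^{j-1}$ and $b^2=6/\tau_{j-1}$, and set $U_{j-1}=U$ and $\hat\theta_{j-1}=\hat V$. These have the required measurability and entropy.

Both $\hat\theta_j$ and $\hat\theta_{j-1}$ are measurable with respect to $\sigma(U_j)\vee\mathcal F_{s_{j-1}}$. Since the loss is Hilbertian,

$$
E\|\theta-\hat\theta_{j-1}\|^2=E\|\theta-V\|^2+E\|V-\hat\theta_{j-1}\|^2
\le E\|\theta-\hat\theta_j\|^2+\frac{96\,\varepsilon_{2^{j-1}}^2}{\tau_{j-1}} .
$$

This proves (9).

*Last step.* Apply Lemma 3 to $U_0$, with $t=s_0$ and $\tau=\tau_{-1}$. This gives a time $s\le1$ for which $V=E(\theta\mid U_0,\mathcal F_s)$ and $W=E(\theta\mid\mathcal F_s)$ satisfy

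$$
E|V-W|_\Sigma^2\le6\log2/\tau_{-1}.
$$

By (5), $E\|V-W\|^2\le6\varepsilon_1^2/\tau_{-1}$. The estimator $W$ uses only $\mathcal F_1$, so the Bayes risk is at most

$$
E\|\theta-W\|^2=E\|\theta-V\|^2+E\|V-W\|^2\le96\sum_{j=0}^J\frac{\varepsilon_{2^j}^2}{\tau_j}+\frac{6\,\varepsilon_1^2}{\tau_{-1}} .
$$

The infimum of the right-hand side over the $\tau_j$ is

$$
\Big(\sqrt{96}\sum_{j=0}^J\varepsilon_{2^j}+\sqrt6\,\varepsilon_1\Big)^2\le150\Big(\sum_{j=0}^J\varepsilon_{2^j}\Big)^2 .
$$

This bound does not depend on the prior. Lemma 1 completes the proof. ∎

**Proof of Corollary 1.** We may assume $0<\varepsilon_*<\infty$. Part (i) follows directly from (6).

For (ii), inequality (5) places the $2^k$ points of (4) in a ball of $\mathbb B$ of radius $\sqrt k\,\varepsilon_1$. Comparing volumes in dimension $D$ gives

$$
\varepsilon_k\le\frac{2\sqrt k\,\varepsilon_1}{2^{k/D}-1}.
$$

For $k\ge D^2$, the denominator is at least $2^{\sqrt k}-1$. The dyadic terms with $k\ge D^2$ thus have sum at most $C\varepsilon_1$. There are at most $C\log(2D)$ other terms.

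For (iii), let $v_-$ and $v_+$ be the extreme eigenvalues of $\Sigma/n$, so that $D=v_+/v_-$. Then $R<\infty$, $N\le R/v_-$ and $\varepsilon_k^2\le kv_+$. Let $J\ge0$ be the smallest integer with $2^J\ge N$. If $J=0$, the claim follows from (6). Otherwise $2^J\le2R/v_-$, and

$$
\sum_{j=0}^J\varepsilon_{2^j}\le\sum_{j=0}^J\min\big(\varepsilon_*,\sqrt{2^jv_+}\big)\le C\varepsilon_*\big(1+\log_+(2DR/\varepsilon_*^2)\big).
$$

Hence $x=R/\varepsilon_*^2$ satisfies $x\le C(1+\log_+(2Dx))^2$. This implies $x\le C'\log^2(2D)$. ∎

**Proof of Theorem 2.** (i) Multiplying $\eta$ by an independent random sign preserves both $E\|\eta\|^2$ and sub-Gaussianity. In the definition of $S$, we may therefore take $\eta$ to be symmetric.

For the lower bound, let $\eta'$ be an independent copy of such an $\eta$. Use the law of $\eta$ as the prior and $K\eta'$ as the noise. The observation $K(\eta+\eta')$ is unchanged when $\eta$ and $\eta'$ are interchanged. Every estimator thus satisfies

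$$
E\|\hat g-\eta\|^2=E\|\hat g-\eta'\|^2\ge\tfrac14E\|\eta-\eta'\|^2\ge\tfrac14E\|\eta\|^2,
$$

where the last step is Jensen's inequality. Hence $R_{\rm sub}\ge S/4$.

For the upper bound, put $c_u(z)=\cosh(u^Tz)\exp(-u^T\Sigma u/2)$. Let $\mathcal C$ be the convex cone of finite sums

$$
F(z)=\sum_ip_i\big(c_{u_i}(z)-1\big),\qquad p_i\ge0 .
$$

For a probability measure $\mu$ on $\mathcal G$, define

$$
\Lambda(\mu,F)=\int\big(\|g\|^2-F(Kg)\big)\,d\mu(g).
$$

The function $\Lambda$ is affine in each argument and weakly continuous in $\mu$, and the measures $\mu$ form a compact convex set. Under these conditions, the minimax theorem of Fan [16] gives $\inf_F\max_\mu\Lambda=\max_\mu\inf_F\Lambda$.

The infimum over $F$ equals $\int\|g\|^2d\mu$ if $\int c_u(Kg)\,d\mu\le1$ for all $u$, and equals $-\infty$ otherwise. This condition says precisely that $Kg$ is $\Sigma$-sub-Gaussian under the symmetrization of $\mu$. The common value is therefore $S$. Consequently, some $F\in\mathcal C$ satisfies

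$$
\|h\|^2\le S+\delta/4+F(Kh)\qquad\text{for all }h\in\mathcal G. \tag{10}
$$

Let $\hat g$ be a measurable minimizer of $g\mapsto F(Y-Kg)$ over $\mathcal G$. It has the form (7). If $g$ is the true trend, then $h=(\hat g-g)/2$ belongs to $\mathcal G$, and

$$
Kh=\tfrac12\xi-\tfrac12(Y-K\hat g).
$$

Since $F$ is convex and even,

$$
F(Kh)\le\tfrac12F(\xi)+\tfrac12F(Y-K\hat g)\le F(\xi).
$$

Moreover, $EF(\xi)\le0$ for every $\Sigma$-sub-Gaussian $\xi$. Taking expectations in (10) gives $E\|\hat g-g\|^2\le4S+\delta$.

(ii) The lower bound for $R$ was proved with Theorem 1, and $R\le R_{\rm sub}$ is clear. It remains to bound $S$. Let $\eta\in\mathcal G$ be such that $K\eta$ is $\Sigma$-sub-Gaussian. Then $E|\eta|_\Sigma^2\le n$.

For an event $A$ of positive probability, Jensen's inequality gives

$$
\exp\big(u^TKE(\eta\mid A)\big)\le\exp(u^T\Sigma u/2)/P(A).
$$

Optimizing over $u$ yields $|E(\eta\mid A)|_\Sigma^2\le2\log(1/P(A))$. Hence, for every discrete $U$,

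$$
E|E(\eta\mid U)|_\Sigma^2\le2H(U). \tag{11}
$$

Put $\eta_{J+1}=\eta$. For $j=J,\dots,0$, apply Lemma 2 with

$$
Q=\mathcal G,\qquad V=\eta_{j+1},\qquad W=0,\qquad k=2^j,\qquad b^2=6 .
$$

Call the resulting variables $U_j$ and $\hat V_j$, and put $\eta_j=E(\eta\mid U_j)$, which belongs to $\mathcal G$. The hypothesis of Lemma 2 holds for $j=J$ because $n\le2^J$. For $j<J$ it follows from (11), since

$$
E|\eta_{j+1}|_\Sigma^2\le2(2^{j+1}+2)\log2\le6\cdot2^j .
$$

Each $U_j$ is a function of $\eta_{j+1}$, so $\eta_j=E(\eta_{j+1}\mid U_j)$. Also, $\hat V_j$ is a function of $U_j$, and

$$
E\|\eta_{j+1}-\hat V_j\|^2\le96\,\varepsilon_{2^j}^2 .
$$

Finally, (5) and (11) give $E\|\eta_0\|^2\le(1+6\log2)\varepsilon_1^2\le6\varepsilon_1^2$.

If the seminorm is Hilbertian, then $E\|\eta_{j+1}-\eta_j\|^2\le96\varepsilon_{2^j}^2$. The sequence $(\eta_j)$ is a martingale, so its increments are orthogonal. Therefore $E\|\eta\|^2\le102\sum_j\varepsilon_{2^j}^2$.

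For a general seminorm, Jensen's inequality gives $E\|\eta_j-\hat V_j\|^2\le E\|\eta_{j+1}-\hat V_j\|^2$. The triangle inequality then yields

$$
(E\|\eta\|^2)^{1/2}\le2\sqrt{96}\sum_{j=0}^J\varepsilon_{2^j}+\sqrt6\,\varepsilon_1\le9\sqrt6\sum_{j=0}^J\varepsilon_{2^j}.
$$

Squaring completes the proof. ∎

For Theorem 3, write $\hat x(\lambda)=\sum_jx_je^{-\mathrm ij\lambda}$, so that $x^T\Sigma x=\int_{-\pi}^\pi f|\hat x|^2$. Vectors are extended by zero, and $\nabla$ denotes the first difference. From now on, constants may depend on $\alpha,c_1,c_2$ and on the fixed parameters of the class.

**Lemma 4.** *Under (8), the decreasingly ordered eigenvalues $v_i$ of $\Sigma/n$ satisfy $v_i\asymp n^{-\alpha}i^{\alpha-1}$, uniformly in $1\le i\le n$.*

*Proof.* For the lower bound, take $i$ consecutive blocks of length $L=\lfloor n/i\rfloor$. Let $x$ equal $a_l$ on the $l$th block and vanish elsewhere. For $|\lambda|\le\pi/L$, we have $|\hat x(\lambda)|\ge(2L/\pi)|\hat a(L\lambda)|$. Integrating over this interval gives

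$$
x^T\Sigma x\ge cL^{1-\alpha}|x|^2
$$

on a space of dimension $i$.

For the upper bound with $i\ge2$, divide $\{1,\dots,n\}$ into at most $i-1$ blocks of length at most $L=\lceil n/(i-1)\rceil$. If $x$ sums to zero on each block, then $x=\nabla y$ with $|y|\le L|x|$, and $|\hat x(\lambda)|\le|\lambda||\hat y(\lambda)|$. Splitting the integral at $|\lambda|=1/L$ gives

$$
x^T\Sigma x\le CL^{1-\alpha}|x|^2+CL^{-1-\alpha}|y|^2\le2CL^{1-\alpha}|x|^2
$$

on a space of codimension at most $i-1$. For $i=1$, split at $1/n$ and use $|\hat x|^2\le n|x|^2$ on the inner part. The Courant–Fischer principle now gives the claim. ∎

**Proof of Theorem 3.** We use a standard entropy bound ([6], Proposition 1.3.2). For $\beta>0$, the ellipsoid in $\ell^2$ with semi-axes $l^{-\beta}$, $l\ge1$, can be covered by $2^{k-1}$ balls of radius $C_\beta k^{-\beta}$. Among any $2^k$ points of this ellipsoid, two are therefore within distance $2C_\beta k^{-\beta}$.

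(i) The covering assumption gives $\varepsilon_k\le2Ak^{-r}$. Moreover, the points in (4) lie in a translate of an ellipsoid with semi-axes $(kv_i)^{1/2}$. Lemma 4 and the entropy bound with $\beta=(1-\alpha)/2$ give $\varepsilon_k\le C(k/n)^{\alpha/2}$. Hence

$$
\sum_j\varepsilon_{2^j}\le C\sum_j\min\big(2^{-jr},(2^j/n)^{\alpha/2}\big)\le Cn^{-r\alpha/(2r+\alpha)} .
$$

For the reverse inequality, let $k=\lceil n^{\alpha/(2r+\alpha)}\rceil$ and $m=8k$. Let $g_0$ be the center of the $C^r$ ball contained in $\mathcal G$, and fix a nonzero $\varphi\in C_c^\infty(0,1)$. For a small constant $c_0>0$, put $a=c_0m^{-r}$. Then the functions

$$
g_\omega(t)=g_0(t)+a\sum_{l=0}^{m-1}\omega_l\,\varphi(mt-l),\qquad\omega\in\{0,1\}^m,
$$

belong to $\mathcal G$. By the Varshamov–Gilbert bound ([30], Lemma 2.9), there are $2^k$ words $\omega$ with pairwise Hamming distances at least $m/8$. Since $n/m\to\infty$, the corresponding functions are $ca$-separated in $\|\cdot\|_n$.

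For two of them, $x=K(g_\omega-g_{\omega'})$ satisfies $|x|^2\le Cna^2$ and $|\nabla x|^2\le Cna^2(m/n)^2$. The Cauchy–Schwarz inequality gives

$$
x^T\Sigma^{-1}x=\sup_{u\ne0}\frac{(u^Tx)^2}{u^T\Sigma u}\le C\int_{-\pi}^\pi\frac{|\hat x|^2}f .
$$

By (8) and the bound $|\lambda|^{1-\alpha}\le(m/n)^{1-\alpha}(1+\lambda^2n^2/m^2)$, it follows that

$$
x^T\Sigma^{-1}x\le Cna^2(m/n)^{1-\alpha}\le C'c_0^2k .
$$

This is at most $k$ when $c_0$ is small. Thus $\varepsilon_k\ge cn^{-r\alpha/(2r+\alpha)}$, and Theorem 1 proves (i).

(ii) For $1\le l\le n^{1-\alpha}$, the indices $i(l)=\lceil l^{1/(1-\alpha)}\rceil$ are distinct and at most $n$. Let $\mathcal G_n$ consist of the step functions on the design grid whose sample vectors lie in the span of the corresponding eigenvectors of $\Sigma$. By Lemma 4, $v_{i(l)}\asymp n^{-\alpha}/l$.

In the eigenbasis, the problem is to estimate unrestricted means from independent normal observations with variances $v_{i(l)}$. The remaining coordinates are independent noise. Hence

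$$
R=\sum_{l\le n^{1-\alpha}}v_{i(l)}\asymp n^{-\alpha}\log n .
$$

On the other hand, the points in (4) lie in a translate of an ellipsoid with semi-axes at most $C(kn^{-\alpha}/l)^{1/2}$. The entropy bound with $\beta=1/2$ gives $\varepsilon_k^2\le Cn^{-\alpha}$ for every $k$. Since $\varepsilon_1^2=v_1\asymp n^{-\alpha}$, this proves (ii). ∎
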